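# A short proof of the R-matrix presentation of the quantum double

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautam, Rupert and Wendlandt proved that the $RLL$ algebra of any non-trivial finite-dimensional representation of $U_\hbar\mathfrak g$ is the tensor product of the quantum double of $U_\hbar\mathfrak b$ with a central polynomial Hopf algebra. We give a short proof of the full theorem. It rests on an elementary criterion, valid for an arbitrary matrix $R\equiv 1 \bmod \hbar$, for $RLL$ relations to be a complete set of relations. The Lie-theoretic part of the argument reduces to the fact that derivations of $\mathfrak g$ are inner.

## 1. Introduction

### Known results

Faddeev, Reshetikhin and Takhtajan [FRT] described the quantum groups of classical type by matrix relations $RL_1L_2=L_2L_1R$ in the vector representation. See also Ding–Frenkel [DF] for type $A$ and Sasaki [S] for type $G_2$. The theorem for every simple $\mathfrak g$ and every non-trivial representation $V$ is due to Gautam, Rupert and Wendlandt [GRW, Theorems 1 and 5.7]. It is Theorem 1 below.

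To my knowledge, theirs is the only proof in this generality. It has two stages.

1. They first prove a classical version for an auxiliary Lie bialgebra $\mathfrak g_r$ [GRW, §3]. They decompose the $\mathfrak g$-module $\operatorname{End}V$ by complete reducibility and split each of the three quadratic relations into four components. A Casimir operator argument from [W, Lemma 4.2] shows that certain components of the generating matrices are invariant, and these are then shown to be central. The classical Yang–Baxter equation gives a classical homomorphism and identifies the cobracket. A dimension count shows that this homomorphism is bijective.
2. They then construct a quantum homomorphism and identify its limit with the classical one.

For irreducible $V$, Rupert and Wendlandt [RW] give another method, which also works over $\mathbb Q(q)$. It constructs the inverse map from a Gauss decomposition and derives the $q$-Serre relations.

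### What is new

We replace the whole first stage by two short arguments.

- **A completeness criterion (Proposition 2).** Write $R\equiv 1+\hbar r \bmod \hbar^2$. Modulo $\hbar$, the sum of the relation and its flip is *linear* in the generators. It confines them to the stabilizer of $r+r_{21}$ in $\operatorname{End}V$. Completeness of the relations then follows from one inequality of dimensions. This step assumes no Yang–Baxter equation, no Hopf structure and no semisimplicity.
- **A bound on the stabilizer (Lemma 3).** A matrix that stabilizes the Casimir tensor normalizes $\mathfrak g$, so it lies in $\mathfrak g\oplus\operatorname{End}_{\mathfrak g}V$.

The proof therefore needs no $\mathfrak g$-module decomposition of $\operatorname{End}V$, no component relations, no Casimir eigenvalues, no centrality argument and no classical Yang–Baxter equation. The relations and the coproduct are checked once, at the quantum level, and the classical theorem becomes a corollary. The criterion also gives an explicit presentation of $U_\hbar\mathfrak g$ for every $V$ (Corollary 5). In [GRW] such a presentation is made explicit for multiplicity-free $V$.

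Several ingredients are retained. The homomorphism is part of the statement, and its construction from the universal $R$-matrix goes back to [FRT]. Reduction modulo $\hbar$ and a dimension count are used in [GRW]; for the former, see also [EK, §3]. In [GRW, Lemma 3.4] the flip is applied to one component of the relation. Here we apply it to the undivided relation, which is what makes the decomposition unnecessary. No result of [GRW], [RW] or [W] is used.

## 2. The statement

Algebras over $\mathbb C[[\hbar]]$ are $\hbar$-adically complete and separated. Tensor products, generators and relations are understood topologically. A bar denotes reduction modulo $\hbar$. A matrix $T\in\operatorname{End}V\otimes B$ has two placements $T_1,T_2$ in $(\operatorname{End}V)^{\otimes2}\otimes B$, and two placements $T_{[1]},T_{[2]}$ in $\operatorname{End}V\otimes B^{\otimes 2}$. Maps defined on $B$ act on matrices entrywise.

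### The quantum double

Let $\mathfrak g$ be a complex simple Lie algebra with Borel subalgebras $\mathfrak b^\pm=\mathfrak h\oplus\mathfrak n^\pm$ and simple roots $\alpha_i$. Normalize the invariant form so that short roots have squared length $2$. Put $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$, $q=e^{\hbar/2}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

We use Drinfeld's standard description of the quantum double $D=D(U_\hbar\mathfrak b^+)$ [D1, §13]; see also [CP, §8.3] and [ES, §4.4].

**(D1)** $D$ is generated by $E_i,F_i$ and commuting primitive elements $h_i^\pm$. The relations are the $q$-Serre relations for the $E_i$ and for the $F_i$, together with
$$
[h_i^\pm,E_j]=(\alpha_i,\alpha_j)E_j,\qquad [h_i^\pm,F_j]=-(\alpha_i,\alpha_j)F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{q^{h_i^+}-q^{-h_i^-}}{q_i-q_i^{-1}} .
$$
The coproduct is $\Delta E_i=E_i\otimes q^{h_i^+}+1\otimes E_i$ and $\Delta F_i=F_i\otimes1+q^{-h_i^-}\otimes F_i$. Identifying $h_i^+$ with $h_i^-$ gives the Hopf quotient $\psi:D\to U_\hbar\mathfrak g$.

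**(D2)** $D$ and $U_\hbar\mathfrak g$ are topologically free, with reductions $U(\mathfrak d)$ and $U(\mathfrak g)$. Here $\mathfrak d=\mathfrak d^+\oplus\mathfrak d^-$ is the classical double, and $\bar\psi$ maps $\mathfrak d^\pm$ isomorphically onto $\mathfrak b^\pm$.

**(D3)** The universal $R$-matrix $\mathcal R$ of $D$ lies in $D^+\otimes D^-$, where $D^+$ is generated by the $h_i^+,E_i$ and $D^-$ by the $h_i^-,F_i$. It satisfies
$$
\mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12},\qquad
(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad
(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}.
$$
Moreover $\mathcal R\equiv1+\hbar\sum_a e_a\otimes f_a \bmod\hbar^2$, where $(e_a)$ and $(f_a)$ are bases of $\mathfrak d^+$ and $\mathfrak d^-$. The tensor $r=\sum_a\bar\psi(e_a)\otimes\bar\psi(f_a)$ satisfies $r+r_{21}=\Omega$, the Casimir tensor of $\mathfrak g$.

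The substitution $E_i\leftrightarrow-F_i$, $h_i^+\leftrightarrow-h_i^-$ preserves the relations in (D1) and reverses the coproduct. It defines the Chevalley involution $\omega$ of $D$, with $\Delta\omega=(\omega\otimes\omega)\Delta^{\mathrm{op}}$. Its reduction $\bar\omega$ preserves $\mathfrak d$, the space of primitive elements of $U(\mathfrak d)$.

### The R-matrix algebra

Let $\pi:U_\hbar\mathfrak g\to(\operatorname{End}V)[[\hbar]]$ be a representation, with $\dim V<\infty$, whose reduction is faithful on $\mathfrak g$. We regard $\mathfrak g$ as a Lie subalgebra of $\operatorname{End}V$ and put $Z=\operatorname{End}_{\mathfrak g}V$. Since $\mathfrak g$ has trivial centre, $\mathfrak g\cap Z=0$. Weights in $\operatorname{End}V$ refer to the adjoint action of $\mathfrak h$.

As in the definition in [GRW, §5.1], $\pi$ is normalized so that $\pi(h)=h$ for $h\in\mathfrak h$ and $\pi(U_\hbar\mathfrak g)\subset\bar\pi(U(\mathfrak g))[[\hbar]]$. Every representation on a free module of finite rank is isomorphic to one of this form [D2, §4]. Write $\rho=\pi\psi$. The normalization has two immediate consequences:

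**(V)** $\rho(D)$ commutes with $Z$, and $\rho(D^\pm)$ involves only weights in $\pm Q_+$.

Put $R=(\rho\otimes\rho)\mathcal R=1+\hbar\dot R$, so that $\dot R\equiv r\bmod\hbar$. Let $P^\pm\subset\operatorname{End}V$ be the sum of the weight spaces whose weight is *not* in $\mp(Q_+\setminus\{0\})$.

The algebra $\mathrm U_R(\mathfrak g)$ is generated by the entries of two matrices $T^\pm$. They are subject to the triangularity relations $T^\pm\in P^\pm\otimes \mathrm U_R(\mathfrak g)$ and to
$$
[T_2^\eta,T_1^\epsilon]=[\dot R,\,T_1^\epsilon+T_2^\eta]+\hbar\,\bigl(\dot R\,T_1^\epsilon T_2^\eta-T_2^\eta T_1^\epsilon\dot R\bigr).\tag{1}
$$
Here and below, $(\epsilon,\eta)$ runs over $(+,+)$, $(+,-)$ and $(-,-)$. In terms of $L^\pm=1+\hbar T^\pm$, relation (1) multiplied by $\hbar^2$ reads
$$
R\,L_1^\epsilon L_2^\eta=L_2^\eta L_1^\epsilon\,R.\tag{2}
$$
So (1) and (2) are equivalent in any torsion-free algebra.

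### The central factors

Fix a basis $(z_k)$ of $Z$. Let $\mathcal S^\pm=\mathbb C[\zeta_1^\pm,\dots,\zeta^\pm_{\dim Z}][[\hbar]]$, let $\mathfrak z^\pm$ be the span of the $\zeta_k^\pm$, and put
$$
C^\pm=\Bigl(1+\hbar\sum_k z_k\otimes\zeta_k^\pm\Bigr)^{\pm1}\in Z\otimes\mathcal S^\pm .
$$
Since $Z$ is an algebra, the formula $\Delta C^\pm=C^\pm_{[1]}C^\pm_{[2]}$ makes $\mathcal S^\pm$ a Hopf algebra, with counit $C^\pm\mapsto 1$ and antipode $C^\pm\mapsto(C^\pm)^{-1}$. These are the mutually co-opposite Hopf algebras $\mathsf S_\hbar(\mathfrak z_V^\pm)$ of [GRW].

Finally, put $\mathcal R^+=\mathcal R$, $\mathcal R^-=\mathcal R_{21}^{-1}$ and $M^\pm=(\rho\otimes\omega)\mathcal R^\pm\in\operatorname{End}V\otimes D$.

**Theorem 1** (Gautam–Rupert–Wendlandt). *The assignment $L^\pm\mapsto M^\pm C^\pm$ determines an isomorphism of algebras*
$$
\Upsilon:\mathrm U_R(\mathfrak g)\xrightarrow{\ \sim\ }D\otimes\mathcal S^+\otimes\mathcal S^- .
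$$
*The Hopf structure on $\mathrm U_R(\mathfrak g)$ that makes $\Upsilon$ a Hopf isomorphism is determined by*
$$
\Delta L^\pm=L^\pm_{[1]}L^\pm_{[2]},\qquad \varepsilon(L^\pm)=1,\qquad S(L^\pm)=(L^\pm)^{-1}.
$$
*It makes $\mathrm U_R(\mathfrak g)$ a quantization of $(\mathfrak g_r,\delta)$. Here $\mathfrak g_r$ is the Lie algebra presented by the defining relations of $\mathrm U_R(\mathfrak g)$ at $\hbar=0$, and $\delta(\bar T^\pm)=[\bar T^\pm_{[1]},\bar T^\pm_{[2]}]$.*

## 3. A completeness criterion

In this section $V$ is any finite-dimensional vector space, and $\dot R$ is *any* element of $\operatorname{End}(V\otimes V)[[\hbar]]$, with constant term $r$. Put
$$
\mathfrak s=\{X\in\operatorname{End}V:\ [\,r+r_{21},\,X_1+X_2\,]=0\}.
$$

**Proposition 2.** *Let $A$ be an algebra generated by the entries of matrices $T^\pm$ satisfying (1). Let $P\subset\operatorname{End}V\oplus\operatorname{End}V$ be a subspace with $(\bar T^+,\bar T^-)\in P\otimes\bar A$. Let $\phi:A\to H$ be a homomorphism to a topologically free algebra with $\bar H=U(\mathfrak l)$, for a Lie algebra $\mathfrak l$. Suppose that*

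- *(a) the entries of $\bar\phi(\bar T^+)$ and $\bar\phi(\bar T^-)$ together span $\mathfrak l$;*
- *(b) $\dim\bigl(P\cap(\mathfrak s\oplus\mathfrak s)\bigr)\le\dim\mathfrak l$.*

*Then $\phi$ is an isomorphism.*

*Proof.* Let $W\subset\bar A$ be the span of the entries of $\bar T^+$ and $\bar T^-$. It generates $\bar A$. Modulo $\hbar$, relation (1) reads
$$
[\bar T_2^\eta,\bar T_1^\epsilon]=[\,r,\ \bar T_1^\epsilon+\bar T_2^\eta\,].\tag{3}
$$
The entries of the left side are the commutators of the generators, so $[W,W]\subset W$.

Take $\eta=\epsilon$ in (3), and add the same equation with the two factors $\operatorname{End}V$ interchanged. The left sides cancel, leaving
$$
[\,r+r_{21},\ \bar T_1^\epsilon+\bar T_2^\epsilon\,]=0 .
$$
Hence $(\bar T^+,\bar T^-)\in\bigl(P\cap(\mathfrak s\oplus\mathfrak s)\bigr)\otimes\bar A$, and (b) gives $\dim W\le\dim\mathfrak l$. By (a), $\bar\phi$ therefore maps a basis $t_1,\dots,t_N$ of $W$ to a basis of $\mathfrak l$.

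Since $[W,W]\subset W$, reordering a word in the $t_i$ changes it by a combination of shorter words. So the ordered monomials $t_1^{n_1}\cdots t_N^{n_N}$ span $\bar A$. By the Poincaré–Birkhoff–Witt theorem, their images form a basis of $U(\mathfrak l)$. Thus $\bar\phi$ is bijective.

Successive approximation now shows that $\phi$ is surjective. For injectivity, write a nonzero $x\in A$ as $\hbar^ny$ with $\bar y\ne0$. Then $\phi(y)\neq0$, and $\phi(x)=\hbar^n\phi(y)\ne0$ because $H$ is torsion-free. ∎

## 4. Proof of Theorem 1

We return to the setting of §2, where $r+r_{21}=\Omega$.

**Lemma 3.** $\mathfrak s\subset\mathfrak g\oplus Z$.

*Proof.* Write $\Omega=\sum_b u_b\otimes u^b$ with dual bases of $\mathfrak g$. For $X\in\mathfrak s$,
$$
\sum_b[X,u_b]\otimes u^b=-\sum_b u_b\otimes[X,u^b]\ \in\ \mathfrak g\otimes\operatorname{End}V .
$$
The $u^b$ are linearly independent, so $[X,\mathfrak g]\subset\mathfrak g$. Every derivation of a semisimple Lie algebra is inner [H, §5.3]. Hence $X-x$ commutes with $\mathfrak g$ for some $x\in\mathfrak g$, that is, $X-x\in Z$. ∎

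Put $A=\mathrm U_R(\mathfrak g)$ and $H=D\otimes\mathcal S^+\otimes\mathcal S^-$. By (D2), $H$ is topologically free and $\bar H=U(\mathfrak l)$, where $\mathfrak l=\mathfrak d\oplus\mathfrak z^+\oplus\mathfrak z^-$.

**Step 1: $\Upsilon$ is well defined.** Write the Yang–Baxter equation of (D3) with its legs in the orders $(1,2,3)$, $(1,3,2)$ and $(3,1,2)$. After moving inverses across, these three equations become
$$
\mathcal R_{12}\,\mathcal R^\epsilon_{13}\,\mathcal R^\eta_{23}=\mathcal R^\eta_{23}\,\mathcal R^\epsilon_{13}\,\mathcal R_{12}
$$
for $(\epsilon,\eta)=(+,+)$, $(+,-)$ and $(-,-)$ respectively. Applying $\rho\otimes\rho\otimes\omega$ shows that $M^\pm$ satisfy (2).

The matrices $C^\pm$ lie in $Z\otimes H$ and have central entries. By (V), $C_1^\epsilon$ and $C_2^\eta$ commute with $R$, $M_1^\epsilon$ and $M_2^\eta$, and they also commute with each other. So $M^\pm C^\pm$ satisfy (2) as well.

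By (D3) and (V), the matrix $M^\pm C^\pm$ involves only weights in $\pm Q_+$, and it is $1$ modulo $\hbar$. Since $H$ is torsion-free, the matrices $\hbar^{-1}(M^\pm C^\pm-1)$ satisfy all the defining relations of $A$. This defines $\Upsilon$, uniquely.

**Step 2: $\Upsilon$ is bijective.** We apply Proposition 2 with $P=P^+\oplus P^-$. By (D3),
$$
\begin{aligned}
\bar\Upsilon(\bar T^+)&=\phantom{-}\sum_a\bar\psi(e_a)\otimes\bar\omega(f_a)+\sum_k z_k\otimes\zeta_k^+,\\
\bar\Upsilon(\bar T^-)&=-\sum_a\bar\psi(f_a)\otimes\bar\omega(e_a)-\sum_k z_k\otimes\zeta_k^- .
\end{aligned}
$$
In each line the left tensor factors are linearly independent, because they form a basis of $\mathfrak b^\pm\oplus Z$. So the entries span the same space as the right tensor factors. Taken together, these form a basis of $\mathfrak l$. This is (a).

The nonzero weights of $\mathfrak g\oplus Z$ are the roots, so Lemma 3 gives
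$$
P^\pm\cap\mathfrak s\subset\mathfrak b^\pm\oplus Z.\tag{4}
$$
Since $\dim\mathfrak l=\dim\mathfrak b^++\dim\mathfrak b^-+2\dim Z$, this gives (b). Hence $\Upsilon$ is an isomorphism. In particular, $A$ is topologically free.

**Step 3: the Hopf structure.** The two coproduct formulas of (D3) say that $(\mathrm{id}\otimes\Delta)\mathcal R^\pm=\mathcal R^\pm_{13}\mathcal R^\pm_{12}$. As $\omega$ reverses the coproduct, $\Delta M^\pm=M^\pm_{[1]}M^\pm_{[2]}$. By (V), $M^\pm_{[2]}$ commutes with $C^\pm_{[1]}$, so
$$
\Delta(M^\pm C^\pm)=(M^\pm C^\pm)_{[1]}\,(M^\pm C^\pm)_{[2]} .
$$
This is the stated formula for $\Delta L^\pm$. The counit axiom gives $\varepsilon(L^\pm)L^\pm=L^\pm$, so $\varepsilon(L^\pm)=1$. The antipode axiom then gives $S(L^\pm)L^\pm=1$.

By torsion-freeness, these formulas determine the structure maps on the generators. In particular,
$$
\Delta T^\pm=T^\pm_{[1]}+T^\pm_{[2]}+\hbar\,T^\pm_{[1]}T^\pm_{[2]},\qquad
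\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})T^\pm=[T^\pm_{[1]},T^\pm_{[2]}] .
$$
The algebras $\bar A$ and $U(\mathfrak g_r)$ have the same presentation. By the first formula they also have the same coproduct, and by the second the induced cobracket is $\delta$. So $A$ quantizes $(\mathfrak g_r,\delta)$. ∎

## 5. Two consequences

The classical theorem [GRW, Theorem 3.6], which is the first stage of the original proof, now follows at once.

**Corollary 4.** *$\bar\Upsilon$ restricts to an isomorphism of Lie bialgebras $\mathfrak g_r\cong\mathfrak d\oplus\mathfrak z^+\oplus\mathfrak z^-$.*

*Proof.* Reduce the Hopf isomorphism $\Upsilon$ modulo $\hbar$ and take primitive elements. ∎

In [GRW, Theorem 5.14], $U_\hbar\mathfrak g$ is obtained as a quotient of $\mathrm U_R(\mathfrak g)$ by central matrices defined through $\Upsilon^{-1}$. They are computed for multiplicity-free $V$ in [GRW, §6.3]. Proposition 2 gives explicit relations for every $V$.

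Let $T_0^\pm$ be the weight-zero component of $T^\pm$, and put
$$
\Lambda^\pm=\sum_{k\ge1}\frac{(-\hbar)^{k-1}}{k}\,(T_0^\pm)^k,\qquad\text{so that}\qquad 1+\hbar T_0^\pm=e^{\hbar\Lambda^\pm}.
$$

**Corollary 5.** *The Hopf algebra map $(\psi\otimes\varepsilon\otimes\varepsilon)\Upsilon$ identifies $U_\hbar\mathfrak g$ with the quotient of $\mathrm U_R(\mathfrak g)$ by the relations*
$$
\Lambda^++\Lambda^-=0,\qquad(\xi\otimes\mathrm{id})\Lambda^+=0\quad\text{for all }\xi\in(\operatorname{End}V)^*\text{ with }\xi(\mathfrak h)=0 .
$$

*Proof.* We use one more standard fact [D1, §13], [CP, §8.3]. If $\Omega_{\mathfrak h}\in\mathfrak h\otimes\mathfrak h$ is the Cartan part of $\Omega$, then $(\psi\otimes\psi)\mathcal R$ equals $q^{\Omega_{\mathfrak h}}$ plus terms of weight $(\beta,-\beta)$ with $\beta\in Q_+\setminus\{0\}$.

Our map sends $L^\pm$ to $\psi(M^\pm)$. The involution $\omega$ descends to $U_\hbar\mathfrak g$ and acts by $-1$ on $\mathfrak h$. So the weight-zero component of $\psi(M^\pm)$ is $q^{\mp\Omega_{\mathfrak h}}$, and $\Lambda^\pm$ maps to $\mp\Omega_{\mathfrak h}/2$. The map therefore factors through the quotient.

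Apply Proposition 2 to this quotient, with $H=U_\hbar\mathfrak g$. Since $\bar\Lambda^\pm=\bar T_0^\pm$, we may take
$$
P=\{(X^+,X^-)\in P^+\oplus P^-:\ X_0^+=-X_0^-\in\mathfrak h\}.
$$
Condition (a) holds by Step 2, because $\bar\psi(\mathfrak d)=\mathfrak g$. By (4), every element of $P\cap(\mathfrak s\oplus\mathfrak s)$ has the form $(h+n^+,\,-h+n^-)$ with $h\in\mathfrak h$ and $n^\pm\in\mathfrak n^\pm$. This space has dimension at most $\dim\mathfrak g$, which is (b). ∎
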